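# One current algebra for all type II backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the superstring's affine algebra $S,D,P,\Omega,\Sigma$ from engineering dimensions 0 through 2 to all dimensions, and solve its torsion constraints to all orders. Every κ-symmetric type II background has covariant derivatives, unique up to gauge, whose torsions and curvatures all keep their flat values. Backgrounds, expanded about a point, are then classified by maximal null subalgebras of this one algebra, which specify the dimensional reduction. The supervielbein and two-form follow from the subalgebra by linear algebra. A background solves ordinary, rather than generalized, supergravity exactly when its subalgebra is unimodular.

## Introduction

Siegel [1] completed the superstring currents $D,P,\Omega$ [2] with the spin $S$ and its dual $\Sigma$, obtaining an algebra with an invertible metric and dimensions from 0 to 2. Flat superspace is recovered from it by isotropy constraints on the covariant derivatives and dimensional reduction on the symmetry generators. Curved superspace is described by adding torsions to the structure constants.

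The construction has since been made T-dual [3,4] and developed as a generalized Cartan geometry [5], but with only Lorentz isotropy part of the connection stays undetermined. Butter [6,7] found that in superspace this leads to a tower of further gauge symmetries, dual to a super-Maxwell$_\infty$ algebra. He solved the Bianchi identities through dimension 2, and left open whether the tower must be divided by an ideal and whether there are curvatures of higher dimension. Separately, special backgrounds, such as the integrable deformations of AdS$_5\times$S$^5$, are known to be double cosets of finite-dimensional groups [8,9]. Here we answer both questions, and extend the double coset description to every background.

In the next section we construct the full algebra and its covariant derivatives. The algebra has no graded ideals, so no quotient can be taken. In the following section we show that the κ-symmetry constraints of Tseytlin and Wulff [10] are the only obstruction to setting every torsion and curvature to its flat value. We then give some examples, including the coupling to Yang-Mills.

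The last section before the conclusions contains the main application. Since the algebra is the same in all backgrounds, they can differ only in the dimensional reduction. We turn this into a classification, give the fields in closed form, and find the condition for a dilaton to exist. The main tool is pure spinor cohomology, which has been used before for linearized type II supergravity [11]. Everything here is nonlinear and classical.

## First-quantization

### Algebra

By *level* we mean twice the engineering dimension. Odd generators are contracted with anticommuting parameters, so that formulas look as they do for Lie algebras and "tr" is the supertrace. Fields and subalgebras may depend on anticommuting constants. We use real $\gamma$ matrices, with $\{\gamma_a,\gamma_b\}=2\eta_{ab}$.

Let $L$ be generated by 16 odd $D_\alpha$ of level 1, subject only to $\gamma_{abcde}^{\alpha\beta}\{D_\alpha,D_\beta\}=0$. This is the algebra of covariant derivatives and field strengths of 10D super Yang-Mills. We use three known facts about it [12,13].

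(a) Levels 1 to 5 are the irreducible Lorentz representations $16,10,\overline{16},45,144$. They are spanned by $D_\alpha$, by $P_a,\Omega^\alpha,\Sigma_{ab}$ defined through
$$\{D_\alpha,D_\beta\}=\gamma^a_{\alpha\beta}P_a,\qquad [D_\alpha,P_a]=\gamma_{a\alpha\beta}\Omega^\beta,\qquad [P_a,P_b]=\Sigma_{ab},$$
and by $[P_a,\Omega^\alpha]$.

(b) The Lie algebra cohomology $H^p(L)$, with trivial coefficients, lies entirely at level $p$. This is the Koszul property of pure spinors. The level of a form is the sum of the levels of its arguments, and the differential is
$$\delta\xi(x,y)=-\xi([x,y]),\qquad \delta w(x,y,z)=w(x,[y,z])+\text{cyclic},\quad\dots$$

(c) The subalgebra $L_{\ge3}$ is free on infinitely many generators, and so has no center.

The metric $\eta(P_a,P_b)=\eta_{ab}$, $\eta(D_\alpha,\Omega^\beta)=\delta_\alpha^\beta$ of [2] is invariant on $L$, and nondegenerate on levels 1, 2, 3.

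**(I)** *There is exactly one graded Lie superalgebra $\mathfrak g$ with positive part $L$ on which $\eta$ extends to a nondegenerate invariant metric pairing levels $n$ and $4-n$. It has no proper nonzero graded ideal. The quotient $\mathfrak g_{\ge0}/\mathfrak g_{\ge5}$ is the algebra $S,D,P,\Omega,\Sigma$.*

Towers of this kind were obtained from local Lie superalgebras in [6], and earlier as tensor hierarchy algebras [14], where the same reflection of levels appears. The following direct construction gives the properties we need.

The metric forces
$$\mathfrak g_n=L_n\quad(n\ge1),\qquad \mathfrak g_n=(L_{4-n})^*\quad(n\le3),$$
with the two descriptions identified by $\eta$ where they overlap. Let $D$ act by the adjoint action on $\mathfrak g_{\ge1}$ and the coadjoint action on $\mathfrak g_{\le2}$. These agree on $\mathfrak g_1$ and $\mathfrak g_2$ by invariance of $\eta$. The relation defining $L$ is quadratic, so it involves three consecutive levels, and these always lie within one of the two descriptions. Thus $\mathfrak g$ is a representation of $L$, and $L$ preserves $\eta$.

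For $x\in L$ put $f(x,b,c)=\eta(x\cdot b,c)$. This is antisymmetric in $b,c$, and also in $x,b$ when $b\in L$. Among three levels adding to 4, at least one is positive. So $f$ extends uniquely to a totally antisymmetric form of level 4, and the bracket must be given by $\eta([a,b],c)=f(a,b,c)$.

The Jacobi identity is the vanishing of the totally antisymmetric form
$$J(a,b,c,d)=\eta([a,b],[c,d])+\eta([b,c],[a,d])+\eta([c,a],[b,d]),$$
which also has level 4. It vanishes when two arguments are in $L$, because $\mathfrak g$ is a representation. In $J(D,b,c,d)$ the last three levels add to 3, so one of them is positive and $J=0$. Hence $\operatorname{ad}D$ is a derivation, and therefore so is $\operatorname{ad}x$ for all $x\in L$. Since some argument of $J$ always has positive level, $J=0$.

The identity $\eta([S,P_a],P_b)=\eta(S,\Sigma_{ab})$ shows that $\mathfrak g_0$ acts on $P$ as the Lorentz algebra. By covariance it acts on $D$ as a multiple of $\gamma_{ab}$, and $\{D,D\}\sim P$ fixes the multiple. This gives the algebra of [1].

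Finally, a graded ideal and its orthogonal complement are commuting ideals. Exactly one of them contains $P$, and hence $L_{\ge2}$. The other then lies in $(L_{\ge2})^\perp=L_{\ge3}$ and is central there, so it vanishes by (c). This proves (I).

For type II strings we take a second, barred copy with the opposite metric, $\mathfrak d=\mathfrak g\oplus\bar{\mathfrak g}$, and allow infinite sums toward negative level. We write
$$\mathfrak f=\mathfrak d_{\le0},\qquad \mathfrak l=\mathfrak d_{\ge1}=L\oplus\bar L,\qquad \mathfrak n=\mathfrak l/\mathfrak l_{\ge4}.$$
We identify $\mathfrak n$ with levels 1, 2, 3, and let $\pi$ be the projection on $\mathfrak l$ along $\mathfrak f$. The *isotropy group* has Lie algebra $\mathfrak f$: it is the product of the two connected Spin groups with $\exp\mathfrak d_{<0}$. By (b) and the Künneth formula,
$$H^p(\mathfrak l)\ \text{ lies entirely at level }p.\tag{1}$$

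### Currents

Let $Z^M$ be coordinates on a patch of $(10|32)$-dimensional superspace, with momenta $\Pi_M$. We consider currents $v^M\Pi_M+\lambda_MZ'^M+\mathcal J(a)$, where $\mathcal J$ is the affine current of $\mathfrak d$ with metric $-\eta$. We abbreviate such a current as $s=v+\lambda+a$, with $v$ a vector field, $\lambda$ a one-form and $a$ a $\mathfrak d$-valued superfield. The $\delta'$ and $\delta$ terms in their algebra are
$$\langle s,s'\rangle=\lambda(v')+\lambda'(v)-\eta(a,a'),$$
$$[s,s']=[v,v']+\big(\mathcal L_v\lambda'-\iota_{v'}d\lambda-\eta(da,a')\big)+\big([a,a']+v(a')-v'(a)\big).\tag{2}$$
These obey the usual identities of a Courant algebroid [15]:

- $[s,\cdot\,]$ is a derivation of the bracket and of the pairing;
- $[s,s']+[s',s]=d\langle s,s'\rangle$;
- $[s,\phi s']=\phi[s,s']+v(\phi)s'$ for any superfield $\phi$.

### Backgrounds

A *frame* assigns to each $x\in\mathfrak n$ a current $e^0(x)=v+\lambda$, with $\langle e^0(x),e^0(y)\rangle=\eta(x,y)$. Since $\mathfrak n$ has dimension $20|64$, these currents are a basis for vectors and one-forms. The constraints on the frame are
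$$F(x,y,z)\equiv\langle[e^0(x),e^0(y)],e^0(z)\rangle=f(x,y,z)\qquad\text{at levels}\le4.\tag{3}$$
A *background* is a frame obeying (3), taken modulo redefinitions that add terms of lower level. We require that the vector parts $E_\alpha,E_{\bar\alpha},E_a$ of $e^0(D_\alpha),e^0(\bar D_{\bar\alpha}),e^0(P_a)$ form a supervielbein.

This is the usual Green-Schwarz data, as in [7]. The currents $e^0(D)$, $e^0(\bar D)$ and $e^0(P_a)-\frac12\eta_{ab}E^b$ are mutually null. They therefore equal $\hat E_A=E_A+\iota_{E_A}B$ for a unique two-form $B$. Up to lower levels, orthonormality then makes $e^0(\Omega),e^0(\bar\Omega)$ the spinor one-forms (up to sign), and gives
$$e^0(P_a)=\hat E_a+\tfrac12\eta_{ab}E^b,\qquad e^0(\bar P_a)=\Lambda_a{}^b\big(\hat E_b-\tfrac12\eta_{bc}E^c\big),\qquad\Lambda\in O(9,1).\tag{4}$$
The four components of $O(9,1)$ give IIB, IIA and their timelike T-duals [7].

Take $\Lambda=1$ and $H=dB$. Then (3) says that $H$ vanishes on three spinor directions, and that, modulo spinor derivatives,
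$$\{E_\alpha,E_\beta\}=\gamma^a_{\alpha\beta}E_a,\qquad\{E_{\bar\alpha},E_{\bar\beta}\}=\gamma^a_{\bar\alpha\bar\beta}E_a,\qquad H_{\alpha\beta a}=\tfrac12\gamma_{a\alpha\beta},\qquad H_{\bar\alpha\bar\beta a}=-\tfrac12\gamma_{a\bar\alpha\bar\beta},$$
with mixed components zero. Up to normalization these are the κ-symmetry constraints. They imply the generalized supergravity equations [10], and every solution of ordinary supergravity satisfies them.

### Covariant derivatives

Give $e^0(x)$ the level of $x$ and superfield coefficients level 0, and set $e^0=0$ on $\mathfrak l_{\ge4}$. The currents
$$\nabla^0_x=e^0(x)+x,\qquad x\in\mathfrak l,$$
are mutually null. A *connection* is a null space $K$ of currents that has a basis, over superfields, of the form $\nabla_x=\nabla^0_x+(\text{lower levels})$. This notion depends only on the background, not on the frame representing it.

A triangular change of basis brings $K$ to either of two forms. The first is
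$$\nabla_x=e(x)+A_x,\qquad A_x=x+\omega_x,\qquad\omega_x\in\mathfrak f,\tag{5}$$
where $e(x)$ is a vector plus a one-form. We write $\partial_x$ for its vector part. On $\mathfrak n$, $e$ is a frame for the same background, and $\omega$ contains the spin connection and all higher connections.

For the second form, let $C$ be spanned by $\mathfrak f$ and the $e^0(x)-x$ with $x\in\mathfrak n$. It is null, complementary to the span of the $\nabla^0_x$, and dual to that span. So we can write
$$\nabla_x=\nabla^0_x+w^\sharp(x),\qquad w^\sharp(x)\in C,\qquad\langle w^\sharp(x),\nabla^0_y\rangle=w(x,y).\tag{6}$$
Then $K$ is null exactly when $w$ is antisymmetric. A connection is thus an unconstrained superfield two-form $w=w_5+w_6+\cdots$ on $\mathfrak l$, where $w_N$ has level $N$. This form also shows that $K^\perp=K$.

All torsions and curvatures, with their flat values subtracted, are contained in the totally antisymmetric tensor
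$$T(x,y,z)=\langle[\nabla_x,\nabla_y],\nabla_z\rangle.$$
In the basis (5) it is
$$T=\langle[e(x),e(y)],e(z)\rangle-f(A_x,A_y,A_z)-\eta(\partial_x\omega_y-\partial_y\omega_x,A_z)-\eta(\partial_z\omega_x,A_y).\tag{7}$$
For $x,y,z\in\mathfrak n$ this is the torsion, and for $z=\Sigma$ it is the curvature of [3], with the higher connections of [6] included. Its level $N$ part $T_N$ has dimension $(N-4)/2$.

We call $K$ *flat* if $T=0$. Since $K^\perp=K$, this says that $K$ closes under the bracket: the $\nabla_x$ form a first-class algebra.

Gauge transformations are $\exp[\xi,\cdot\,]$, with $\xi$ an $\mathfrak f$-valued superfield. They preserve the bracket and pairing, and hence flatness. Those of level 0 are local Lorentz transformations, and those of negative level leave the background unchanged.

## Solving the constraints

**(II)** *A frame has a flat connection if and only if it obeys (3). The components of $w$ can be chosen to be polynomials in $F$ and its derivatives. Any two flat connections for one background are related by a unique gauge transformation of negative level.*

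At levels $\le4$, (7) reduces to $F-f$, so (3) is necessary. For the converse we use an induction like Tanaka's for Cartan connections [16], with two-forms in place of the usual cochains.

### Separation of levels

Expand three currents of definite level in the basis $e^0(\mathfrak n),\mathfrak d$. Then $\langle[s,s'],s''\rangle$ has two kinds of terms.

The first kind contains $F$ or $f$, with no derivatives on the coefficients. By (3), it agrees at levels $\le4$ with the pointwise bracket $[\ ,\ ]_0$ of the Lie algebra $\mathfrak n\oplus\mathfrak d$.

The second kind contains the vector part of one current, which needs level at least 1, and the pairing of the other two, which needs level 4. It therefore occurs only at levels $\ge5$. Thus
$$[s,s']=[s,s']_0+(\text{lower levels}),\qquad[\nabla^0_x,\nabla^0_y]_0=\nabla^0_{[x,y]}.\tag{8}$$

In the basis (6), $w_N$ contributes to $\nabla_x$ a term whose level is $N-4$ below that of $x$. So $T_N=0$ for $N\le4$. For $N\ge5$, $w_N$ enters $T_N$ only linearly and through $[\ ,\ ]_0$, and higher $w$'s do not enter at all. Since $\langle w^\sharp(x),\nabla^0_{[y,z]}\rangle=w(x,[y,z])$,
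$$T_N=\delta w_N+r_N,\tag{9}$$
where $r_N$ is a polynomial in $F$, in $w_5,\dots,w_{N-1}$, and in their derivatives along the frame.

### Bianchi identities

Pair the derivation identity for $\nabla_1,\nabla_2,\nabla_3$ with $\nabla_4$, where $\nabla_i=\nabla_{x_i}$. Using the other identities below (2), we get
$$\partial_1T_{234}-\partial_2T_{134}+\partial_3T_{124}-\partial_4T_{123}=\langle[\nabla_1,\nabla_2],[\nabla_3,\nabla_4]\rangle-\langle[\nabla_1,\nabla_3],[\nabla_2,\nabla_4]\rangle+\langle[\nabla_1,\nabla_4],[\nabla_2,\nabla_3]\rangle.$$
Split each bracket as $[\nabla_i,\nabla_j]=\nabla_{c_{ij}}+(\text{an element of }C)$. Both $K$ and $C$ are null, so
$$\langle[\nabla_1,\nabla_2],[\nabla_3,\nabla_4]\rangle=T(c_{12},x_3,x_4)+T(c_{34},x_1,x_2),$$
and likewise for the other two terms. By (8), $c_{ij}=[x_i,x_j]+(\text{lower levels})$.

Suppose $T$ vanishes below level $N\ge5$, and let the levels of $x_1,\dots,x_4$ add to $N$. The left side of the identity then vanishes. On the right only the leading part of each $c_{ij}$ survives, and the result is $-\delta T_N$. By (9), therefore, $\delta r_N=0$.

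By (1), $H^3(\mathfrak l)$ vanishes at level $N$. So $r_N=-\delta w_N$ for some $w_N$, and this choice makes $T_N=0$ without changing lower levels. The forms of a given level make up a finite-dimensional space, so $w_N$ can be obtained from $r_N$ by a constant, Lorentz-covariant linear map. Induction on $N$ gives a flat connection.

### Gauge invariance

Let two flat connections $w,w'$ first differ at level $N\ge5$. By (9), $\delta(w'_N-w_N)=0$. By (1), both $H^2(\mathfrak l)$ and $H^1(\mathfrak l)$ vanish at this level. Hence
$$(w'_N-w_N)(x,y)=-\eta(\xi,[x,y])$$
for a unique superfield $\xi\in\mathfrak d_{4-N}$.

By (8), $\exp[\xi,\cdot\,]$ changes $\nabla_x$ by $[\xi,x]$ plus terms of lower level. After returning to the basis (6), it has left $w$ unchanged below level $N$, and changed $w_N$ by
$$\langle[\xi,x],\nabla^0_y\rangle=-\eta(\xi,[x,y]).$$
It therefore removes the difference at level $N$. We repeat this at each level. The product converges, because each level is affected by only finitely many factors.

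A nontrivial transformation of negative level never fixes a connection, since its leading term changes some $w_N$. This completes the proof of (II). In particular, there are no curvatures at any dimension beyond those examined in [6,7].

## Examples

### Flat superspace

The free currents of [2], taken for both handednesses, form a frame with $F=f$ at all levels. Then (8) has no corrections on the $\nabla^0_x$, and $w=0$ is flat. The combinations of covariant derivatives with no vector part are those along
$$\mathfrak h_{\rm flat}=\operatorname{span}(P_a-\bar P_a)\oplus\mathfrak l_{\ge3}.\tag{10}$$
Through level 4 these are the directions removed by dimensional reduction in [1]: the duals of translations, supersymmetry and spin.

### Dilatino

Level 5 shows how (II) works, and we will need the result for the dilaton. We use the following from [10], eq. (3.14), written there for IIB. (For IIA one chirality is reversed.) The supervielbein and spin connection can be chosen so that the only torsion or $H$ of dimension ½ is
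$$T_{\alpha\beta}{}^\gamma=2\delta^\gamma_{(\alpha}\chi_{\beta)}-\gamma^a_{\alpha\beta}(\gamma_a\chi)^\gamma$$
and its barred copy. The background solves ordinary supergravity when $\chi_\alpha=E_\alpha\phi$ and $\chi_{\bar\alpha}=E_{\bar\alpha}\phi$ for a superfield $\phi$.

Work at a point where this spin connection has been gauged to zero. For anticommuting parameters $\epsilon,\kappa$,
$$[E_\epsilon,E_\kappa]=(\kappa\gamma^a\epsilon)E_a-E_u,\qquad u=(\epsilon\chi)\kappa-(\kappa\chi)\epsilon-(\kappa\gamma^a\epsilon)\gamma_a\chi.$$
The covariant solution at level 5 is linear in $\chi$. In the basis (5) it must then have
$$e(P_a)=e^0(P_a)+\nu\,e^0(D_{\gamma_a\chi})$$
for some number $\nu$, together with a Lorentz connection $\omega_{D_\epsilon}$.

Setting $T(D,P,P)=0$ in (7) gives $\eta([\omega_{D_\epsilon},P_a],P_b)=2\nu\,\chi\gamma_{ab}\epsilon$. On spinors this connection acts as
$$R(\epsilon)=-\tfrac{\nu}{2}(\chi\gamma_{ab}\epsilon)\gamma^{ab}.$$
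Setting $T(D,D,\Omega)=0$ gives
$$-u=\nu(\kappa\gamma^a\epsilon)\gamma_a\chi+R(\epsilon)\kappa-R(\kappa)\epsilon.$$

Regard each term as a matrix acting on $\kappa$, and take its ordinary trace in units of $\epsilon\chi$. The trace of $u$ is $16+1-10=7$. The three terms on the right give $10\nu$, $0$ and $-45\nu$, using $\gamma_{ab}\gamma^{ab}=-90$. Hence $\nu=\frac15$.

Supertraces over spinors have the opposite sign. The divergence for the density $\operatorname{sdet}E_M{}^A$ is minus the supertrace of $[E_\epsilon,\cdot\,]$. So
$$\operatorname{div}E_\epsilon=-7\,\epsilon\chi,\qquad\operatorname{tr}\big(\kappa\mapsto R(\epsilon)\kappa-R(\kappa)\epsilon\big)=9\,\epsilon\chi,\tag{11}$$
and similarly for the barred spinors. Other solutions at level 5 differ by gauge parameters in a 144, which cannot contribute to these spinor traces.

### Yang-Mills and bosonic strings

For a handedness without supersymmetry, replace $L$ by the free Lie algebra on vectors $P$ of level 2. The construction of the algebra in (I) goes through with $P$ in place of $D$, and there are no relations to check. The cohomology of a free Lie algebra consists of the constants and the duals of its generators.

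For the heterotic string, let the barred $P$ have $10+\dim\mathfrak k$ components, where $\mathfrak k$ is the Yang-Mills algebra. Add the affine currents of $\mathfrak k$ to $v+\lambda$, on $(10|16)$-dimensional superspace. Now $H^p(\mathfrak l)$ lies at levels $p$ and $p+1$, so it vanishes at levels $\ge5$ for $p\le3$. This is the only property of the cohomology used in proving (II), which therefore holds here too. The constraints (3) now include the super Yang-Mills constraint $F_{\alpha\beta}=0$.

For the bosonic string both algebras are free, and (3) is empty. Every metric and two-form then has a flat connection, unique up to gauge.

## 10D type II supergravity

### Dimensional reduction

From now on superfields, including $\mathfrak d$-valued ones, are formal power series about $Z=0$. Let $\mathfrak t=\operatorname{span}(D,\bar D,P)$. We call $\mathfrak h\subset\mathfrak d$ a *reduction* if it is a subalgebra with
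$$\mathfrak h^\perp=\mathfrak h,\qquad\mathfrak d=\mathfrak h\oplus\mathfrak t\oplus\mathfrak f.$$
An example is (10). The isotropy group preserves $\mathfrak t\oplus\mathfrak f$, so it acts on reductions by conjugation.

**(III)** *Backgrounds, modulo coordinate transformations fixing the origin, gauge transformations of $B$ and local Lorentz transformations, are in one-to-one correspondence with reductions modulo the isotropy group.*

Given a background, take a flat connection $K$. Consider its elements $\lambda+a$ with no vector part, and let $\mathfrak h$ be the set of their values $a(0)$. By (2), $\mathfrak h$ is a null subalgebra.

It is also maximal. If $b\perp\mathfrak h$, then at the origin $\langle b,\cdot\,\rangle$ depends only on the vector part of an element of $K$. It can therefore be cancelled by a one-form $\lambda$. Then $\lambda+b\in K^\perp=K$ at the origin, so $b\in\mathfrak h$.

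By (5), $\mathfrak h\cap\mathfrak f=0$, and $\pi\mathfrak h$ is the kernel of $x\mapsto\partial_x$ at the origin. This kernel is complementary to $\mathfrak t$, because the $E_A$ are a basis. So $\mathfrak h$ is a reduction.

Coordinate and $B$ transformations do not change $\mathfrak h$. A gauge transformation conjugates it by the value of the transformation at the origin. By (II), the conjugacy class of $\mathfrak h$ thus depends only on the equivalence class of the background. Constant gauge transformations realize every conjugation. It remains to show that each $\mathfrak h$ comes from exactly one class of backgrounds.

### Normal coordinates

Let $K^{\mathfrak h}$ be spanned by all vector fields and all $\mathfrak h$-valued superfields. It closes under (2) and equals its orthogonal complement. We first bring $K$ to this form by the method of Euler-like vector fields [17].

Give $Z$ and $dZ$ degree 1 and $\partial_M$ degree $-1$, so that $[Z^M\partial_M,\cdot\,]$ measures degree. For $\zeta=\lambda+a$ of positive degree, $\exp[\zeta,\cdot\,]$ converges and preserves the bracket, the pairing and $\mathfrak h$. These transformations form a group, in which those generated by one-forms are central.

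Choose $s_M\in K$ with vector part $\partial_M$. Then
$$\mathcal E=Z^Ms_M=Z^M\partial_M+\zeta_1+\zeta_2+\cdots\in K,$$
where $\zeta_k$ has degree $k$ and no vector part. We have
$$[\zeta_k,Z^M\partial_M]=-k\zeta_k+(\text{exact one-form}).$$
So $\exp[\zeta_k/k,\cdot\,]$ removes $\zeta_k$ up to an exact one-form and terms of higher degree. Doing this for $k=1,2,\dots$ turns $\mathcal E$ into $Z^M\partial_M$ plus an exact one-form.

Exact one-forms drop out of $[\mathcal E,\cdot\,]$, so the transformed $K$ is preserved by the degree operator. It therefore contains the homogeneous parts of its elements. In particular it contains $\partial_M$, the part of $s_M$ of degree $-1$. Since it is null, its elements then have no one-form parts. Since it is closed under $[\partial_M,\cdot\,]$, every Taylor coefficient of their $\mathfrak d$ parts lies in $\mathfrak h$. By maximality it equals $K^{\mathfrak h}$.

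Thus $K=gK^{\mathfrak h}$ for some $g$ in this group. Using $\mathfrak d=\mathfrak f\oplus\mathfrak t\oplus\mathfrak h$, we factor it degree by degree as
$$g=e^{[\lambda,\cdot\,]}\,e^{[\xi,\cdot\,]}\,e^{[\tau,\cdot\,]}\,e^{[\beta,\cdot\,]},$$
with $\xi,\tau,\beta$ valued in $\mathfrak f,\mathfrak t,\mathfrak h$ and vanishing at the origin. The first factor is a gauge transformation of $B$. The second is an isotropy gauge transformation, and the last preserves $K^{\mathfrak h}$. So $K$ is equivalent to $e^{[\tau,\cdot\,]}K^{\mathfrak h}$.

At the origin, the $\mathfrak d$ parts of this space are spanned by $\mathfrak h$ and the $\partial_M\tau$. For it to have a basis (5), the $\partial_M\tau(0)$ must be a basis of $\mathfrak t$. We can then use the components of $\tau$ as coordinates:
$$\tau=-Z^Mt_M,\qquad t_M=(D_\alpha,\bar D_{\bar\alpha},P_a).$$
Coordinate transformations preserve $K^{\mathfrak h}$, so the result depends on $\mathfrak h$ alone. This proves uniqueness.

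For existence, start from any reduction and take $K=e^{[\tau,\cdot\,]}K^{\mathfrak h}$ with this $\tau$. It is null and closed. The exponential can be summed using (2). With $X=\operatorname{ad}\tau$, put
$$\varphi_1=\frac{e^X-1}{X},\qquad\varphi_2=\frac{e^X-1-X}{X^2}.$$
For each $x\in\mathfrak l$, solve the linear equation
$$\pi\big(e^Xb-\varphi_1\,v(\tau)\big)=x\tag{12}$$
for a vector field $v$ and an $\mathfrak h$-valued superfield $b$. At $Z=0$ this is just the decomposition $\mathfrak l=\pi\mathfrak h\oplus\mathfrak t$, so there is a unique solution at each order in $Z$. The basis (5) is then
$$e(x)=v+\eta\big(d\tau,\ \varphi_2\,v(\tau)-\varphi_1b\big),\qquad A_x=e^Xb-\varphi_1\,v(\tau).\tag{13}$$

Because $K$ is null, $e$ is a frame on $\mathfrak n$. Because $K$ is closed, (7) vanishes and the frame obeys (3). At the origin $\partial_{t_M}=\partial_M$, so the frame defines a background, and its reduction is $\mathfrak h$. This proves (III).

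Equations (12) and (13), with (4), give the supervielbein and $B$ of an arbitrary background to all orders in the bosonic and fermionic coordinates. No differential equation has to be solved: the field equations have become the statement that $\mathfrak h$ is a maximal null subalgebra. The formulas have the form of the generalized coset construction [8,9], but now one algebra serves for every background.

### Dilaton

For backgrounds built from finite-dimensional groups, unimodularity is known to control whether the ordinary supergravity equations hold [18]. We can now give such a criterion for all backgrounds.

Traces of operators on $\mathfrak l$ will be taken level by level. We give $\mathfrak h$ levels through the identification $\mathfrak h\cong\mathfrak l/\mathfrak t$. In all the traces below only finitely many levels contribute.

**(IV)** *A IIA or IIB background has a dilaton superfield, $\chi_\alpha=E_\alpha\phi$ and $\chi_{\bar\alpha}=E_{\bar\alpha}\phi$, if and only if $\operatorname{tr}_{\mathfrak h}\operatorname{ad}b=0$ for all $b\in\mathfrak h$.*

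In infinite dimensions the trace of a commutator need not vanish, so we first check for an anomaly of the type in [19]. For $a\in\mathfrak d$ let $a_+=\pi\,(\operatorname{ad}a)\,\pi$. It is traceless on each level, since only its Lorentz part contributes. The difference $[a_+,b_+]-[a,b]_+$ has finite rank, and a commutator with an operator of finite rank is traceless. So
$$\mathcal A(a,b)=\operatorname{tr}[a_+,b_+]$$
is well defined, and the Jacobi identity for operators gives $\mathcal A([a,b],c)+\text{cyclic}=0$.

The form $\mathcal A$ pairs levels $n$ and $-n$. It vanishes when an argument has level 0, so it is Lorentz invariant. Level 1 consists of spinors and level $-1$ of 144's, which have no invariant pairing. Hence $\mathcal A(D,\cdot\,)=\mathcal A(\bar D,\cdot\,)=0$. By the cyclic identity, the elements annihilating $\mathcal A$ form a subalgebra, which then contains $\mathfrak l$. Therefore $\mathcal A=0$.

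For $s=v+\lambda+a$ in a flat $K$, define a matrix $c_s$ by $[s,\nabla_y]=\nabla_{c_sy}$, in the basis (5). For $s=\nabla_x$,
$$c_sy=\pi[A_x,\,y+\omega_y].$$
The term with $\omega_y$ has level at most that of $x$. It follows that $c_s$ is $a_+$ plus an operator of finite rank, at each order in $Z$. Given a density $\mu$, we can therefore define the modular form [20]
$$m(s)=\operatorname{div}_\mu v+\operatorname{tr}c_s.$$
It is linear over superfields, since the derivative terms in its two parts cancel. It is covariant under local Lorentz transformations, which act level by level with unit determinant.

The derivation identity gives $c_{[s,s']}=v(c_{s'})-v'(c_s)+[c_s,c_{s'}]$, and the last term has trace $\mathcal A(a,a')=0$. Hence $m$ is closed:
$$m([s,s'])=v\,m(s')-v'm(s).\tag{14}$$

Now take $\mu=e^{-2\phi}\operatorname{sdet}E_M{}^A$, with $\phi$ arbitrary. For $s=\nabla_{D_\epsilon}$ only level 1 contributes to the trace, and (11) gives
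$$m(\nabla_{D_\epsilon})=2\,\epsilon^\alpha(\chi_\alpha-E_\alpha\phi),$$
and likewise for $\bar D$. If $m$ vanishes at level 1, then it vanishes at all levels, by (14), (8) and induction. So a dilaton exists exactly when $m=0$ for some $\mu$.

Next let $k=\lambda+b$ be an element of $K$ with no vector part. Then $m(k)$ does not depend on $\mu$. At the origin, $c_k$ maps $\mathfrak l$ into $\pi\mathfrak h$, and acts on $\pi\mathfrak h$ as $\operatorname{ad}b(0)$. Passing to a basis adapted to $\mathfrak l=\pi\mathfrak h\oplus\mathfrak t$ is a conjugation by the identity plus an operator of finite rank, which does not change the trace. Thus
$$m(k)\big|_{Z=0}=\operatorname{tr}_{\mathfrak h}\operatorname{ad}b(0).$$
If a dilaton exists, all these traces vanish.

Conversely, suppose that they vanish. By (14), $v\,m(k)=m([s,k])$, and $[s,k]$ again has no vector part. So all derivatives of $m(k)$ vanish at the origin, and $m(k)=0$. Then $m(s)$ depends only on $v$, and defines an ordinary one-form on superspace. This one-form is closed by (14), hence exact, and is removed by rescaling $\mu$. This proves (IV).

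## Conclusions

The algebra of [1] is the middle part of an algebra with generators at every dimension. In the full algebra the torsions added for curved space can all be removed, and the condition for this is κ symmetry. The two kinds of constraints used in [1] then describe every type II background. The isotropy subalgebra $\mathfrak f$ is always the same, the dimensional reduction $\mathfrak h$ carries all the fields, and the trace on $\mathfrak h$ decides whether there is a dilaton.

Several problems remain.

(1) Statement (II) holds for smooth fields on a patch, but (III) and (IV) concern Taylor expansions. We have not determined which reductions give convergent series.

(2) We have worked with the isotropy derivatives gauged to their free values, so the prepotentials of [1] do not appear. Restoring them may lead from (II) to a lightcone superspace for supergravity, which we have not derived.

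(3) The currents $\nabla_x$ are first class in every background, but only classically. Their quantization, and its relation to the pure spinor string, requires control of infinite sums over levels beyond the one trace treated here.
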